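\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal curves on surfaces with Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Little and Schenck conjectured that a cubic surface of type $C_{12}$ over $\F_q$, $q\ge7$, always has a plane section that is an elliptic curve with the largest possible number of points. We prove this for all but finitely many $q$, in every characteristic, and for all Del Pezzo surfaces of degree at least $3$ with Picard number one. This gives the exact minimum distance of their anticanonical codes when the canonical class generates the Picard group. In characteristic at least $5$ and for $q>7\cdot10^6$, we show that \emph{every} elliptic curve over $\F_q$ is a plane section of \emph{every} smooth cubic surface over $\F_q$, apart from curves with $j=0$ on certain forms of the Fermat cubic. We also count these sections, and obtain the asymptotic weight distribution of the codes one weight at a time.
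\end{abstract}
\maketitle

\section{Introduction}

Our coding theory terminology follows \cite{hp}. Let $q$ be a power of a prime $p$ and let $X\subset\P^r$ be a variety over $\F_q$. Evaluating the forms of degree $s$ at coordinate vectors of the rational points of $X$ gives a code $C(X,s,\F_q)$. If $X(\F_q)$ spans $\P^r$, the parameters $[n,k,d]$ of $C(X,1,\F_q)$ are as follows:
\begin{itemize}
\item $n=|X(\F_q)|$ and $k=r+1$;
\item $n-d$ is the largest number of rational points on a hyperplane section.
\end{itemize}

In \cite{z} and \cite{vz}, Zarzar and Voloch proposed using surfaces whose Picard number $\rho(X)$ over $\F_q$ is small, since this keeps the sections from splitting into components. In \cite{ls}, Little and Schenck showed that the sectional genus must be small as well, and singled out the case of genus one. There the Picard number condition gives
\begin{equation}\label{bound}
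n-d\le N_q(1),
\end{equation}
where $N_q(1)$ is the largest number of points on an elliptic curve over $\F_q$. Codes of this kind from Del Pezzo surfaces of degrees $4$, $5$ and $6$ are constructed in \cite{bch}. An elliptic curve with $N_q(1)$ points is called \emph{optimal}. Write $q=p^e$ and $m=\lfloor2\sqrt q\rfloor$. By \cite{w} and \cite{se}, $N_q(1)=q+1+m$, unless $e\ge3$ is odd and $p\mid m$, when $N_q(1)=q+m$.

The bound \eqref{bound} leaves open whether a well-chosen surface can do better by containing no optimal section. This happens for some cubics over $\F_7$ \cite{ls}. Among cubics with $\rho(X)=1$, the longest codes come from Swinnerton-Dyer's class $C_{12}$ \cite{sd}, where $n=(q+1)^2$. For these the expected answer is negative.

\begin{conj}[\cite{ls}, Conjecture 4.2]\label{conj}
If $q\ge7$, every cubic surface of type $C_{12}$ over $\F_q$ has an optimal plane section.
\end{conj}

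This was checked in \cite{ls} for $q\le9$ and tested on random surfaces for $q\le37$. We know of no later progress. The Sato--Tate law does not decide the question, because optimal curves form a vanishing proportion of all elliptic curves. When $q=5^{2e}$, or when $q$ is a prime of the form $a^2+a+1$, there is only one of them. So we must be able to find a prescribed elliptic curve on a prescribed surface, however special either may be.

Our goal is to do this. We prove that for all sufficiently large $q$, every Del Pezzo surface of degree at least $3$ over $\F_q$ has an optimal anticanonical section, unless it is a form of the Fermat cubic with $\rho(X)\ge2$ (Theorem~\ref{main}). Exceptions of that kind exist for infinitely many $q$. It follows that Conjecture~\ref{conj} holds for all but finitely many $q$, and that \eqref{bound} is an equality. We do not settle the remaining values of $q$. For $p\ge5$ they are at most $7\cdot10^6$, and for $p=2,3$ we do not compute a bound.

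For $p\ge5$ the result is much more precise. On a cubic surface that is not a cyclic cover of the plane, each nonsingular Weierstrass equation arises from $q^2+O(q^{3/2})$ linear forms (Theorem~\ref{count}). Hence the weight distribution of the code is asymptotically given by class numbers, independently of the surface. Class numbers are known to govern the code of all plane cubics \cite{ka}. Here we have only the three-parameter family of cubics on one fixed surface.

We collect classical facts about plane sections in \S2. In \S3 we treat $p\ge5$, by showing that the sections isomorphic to a given curve are parametrized by a normal complete intersection in $\P^4$. The Jacobian ideal computation used there is in the spirit of \cite{be}. In \S4 we treat $p=2,3$ by monodromy arguments based on the 27 lines. We return to codes in \S5.

\section{General observations on plane sections}

Until \S5, $X=V(f)\subset\P^3$ is a smooth cubic surface over $\F_q$. Geometric statements refer to an algebraic closure $\Fb$. We write $\P^\vee$ for the space of planes, and $C_h=X\cap V(h)$ for a nonzero linear form $h$. The \emph{polar} of a point $P$ is the quadric $\partial_Pf=\sum P_i\,\partial f/\partial x_i$.

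If $p\ne3$, then $\partial_Pf\neq0$ for every $P$. Otherwise the partial derivatives would span at most three dimensions and have a common zero, which would lie on $X$ by Euler's formula.

The following facts hold in every characteristic; see \cite{do} and \cite{dd}.
\begin{enumerate}
\item[(a)] The Gauss map of $X$ is finite. So every $C_h$ is reduced, and the planes with singular section form an irreducible surface $X^\vee\subset\P^\vee$. In Kodaira's notation a singular section is either \emph{multiplicative}, of type $\mathrm I_1$ (nodal), $\mathrm I_2$ (conic and secant) or $\mathrm I_3$ (triangle), or \emph{additive}, of type II (cuspidal), III (conic and tangent) or IV (three concurrent lines).
\item[(b)] There are 27 lines on $X$. Each meets ten others and lies in five sections made of three lines. At most three lines pass through a point. In particular, there are finitely many sections of type IV.
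\item[(c)] For a line $L\subset X$, the map $x\mapsto T_xX$ from $L$ to the pencil of planes containing $L$ has degree $2$. A member of the pencil is additive exactly when its fiber is a double point. So if $p\ne2$, the pencil has exactly two additive members.
\end{enumerate}

A ternary cubic $F$ has invariants $c_4,c_6,\Delta$ of weights $4,6,12$, defined over $\ZZ$, which take their usual values on Weierstrass cubics. By \cite{art}, they are the invariants of a Weierstrass cubic whose smooth locus is $\mathrm{Pic}^0$ of the curve $F=0$. The curve is singular when $\Delta=0$, and additive when $\Delta=c_4=0$.

We move invariants to $\P^\vee$ by the classical transfer principle of Clebsch. Given $h\ne0$, choose a basis $v_1,v_2,v_3$ of $\ker h$ with $\det(v_1,v_2,v_3,\cdot)=h$, and evaluate the invariant on $f(xv_1+yv_2+zv_3)$. The value does not depend on the basis and is regular on $\A^4\setminus\{0\}$. So an invariant of weight $i$ becomes a form of degree $i$ in $h$, with coefficients in $\F_q$.

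A smooth curve of genus one over $\F_q$ has a rational point. We therefore identify a smooth section over $\F_q$ with its Jacobian.

\begin{remark}\label{arc}
Let $h(t)=h_0+th_1+\cdots$ be an arc over $\Fb[[t]]$ whose generic section is smooth. Suppose that $h_1$ vanishes at no singular point of $C_{h_0}$. Then the family $C_{h(t)}$ has regular total space. It is relatively minimal, and it has a section by Hensel's lemma. Thus the Kodaira type of its Jacobian is the type of $C_{h_0}$. We call such an arc \emph{regular}.
\end{remark}

\section{Every elliptic curve is a plane section}

In this section $p\ge5$. Put $S=-c_4/48$ and $T=-c_6/864$, so that a smooth section $C_h$ is the curve $y^2=x^3+S(h)x+T(h)$. We study the fibers of
\[
\Phi=(S,T):\A^4\longrightarrow\A^2 .
\]

A point $v$ is a \emph{vertex} of $X$ if $v=(0:0:0:1)$ and $f=w^3+g(x,y,z)$ in suitable coordinates. We call $X$ \emph{cyclic} if it has a vertex. A section through $v$ is invariant under $w\mapsto\omega w$, where $\omega$ is a primitive cube root of unity. Since $S$ has weight $4$, it follows that $S(h)=0$ whenever $h(v)=0$.

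\subsection{Where $\Phi$ is not smooth}

\begin{lem}\label{diff}
\begin{itemize}
\item[(i)] If $C_h$ has type II, then $d\Phi_h$ has rank $2$.
\item[(ii)] If $C_h$ is smooth and $d\Phi_h$ has rank less than $2$, then some polar $\partial_Pf$ is divisible by $h$.
\end{itemize}
\end{lem}

\begin{proof}
Take coordinates with $h=w$, and write $f=F+wQ+w^2(\cdots)$ with $F,Q\in R=\Fb[x,y,z]$. For $\ell\in R_1$, the section by $w=\ell$ is $F+\ell Q$ to first order in $\ell$. Let $\lambda:R_3\to\Fb^2$ be the differential at $F$ of the pair of invariants $(S,T)$. Then the image of $d\Phi_h$ is spanned by $\lambda(R_1Q)$ and the vector $\epsilon=(4S(F),6T(F))$, which comes from scaling $h$.

Let $J\subset R$ be the ideal of partial derivatives of $F$. The space $J_3$ is the tangent space to the $\mathrm{GL}_3$-orbit of $F$, so $\lambda(J_3)\subset\Fb\epsilon$. In both cases we may put $F$ in Weierstrass form, and varying the two coefficients shows that $\lambda$ is onto.

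(i) Here $F=y^2z-x^3$, $\epsilon=0$ and $J=(x^2,yz,y^2)$. The quotient $R_3/J_3$ has basis $xz^2,z^3$. Since $X$ is smooth at the cusp, $Q(0,0,1)\ne0$. Therefore $xQ$ and $zQ$ span $R_3/J_3$, and $\lambda(R_1Q)=\Fb^2$.

(ii) Now $\epsilon\ne0$, and $R/J$ is a complete intersection with one-dimensional socle in degree $3$. So $J_3$ has codimension one and equals $\lambda^{-1}(\Fb\epsilon)$. The rank drops only if $R_1Q\subset J_3$, and by Gorenstein duality this means $Q\in J_2$. If $Q=a_1F_x+a_2F_y+a_3F_z$, then the polar of $(-a_1:-a_2:-a_3:1)$ vanishes on $w=0$.
\end{proof}

\begin{prop}\label{polar}
Let $\Sigma\subset\P^3\times\P^\vee$ be the closed set of pairs $(P,H)$ such that $\partial_Pf$ vanishes on $H$. If $\Gamma\subset\Sigma$ is an irreducible complete curve along which $H$ is not constant, then $X$ has a vertex contained in all the planes $H$ of $\Gamma$.
\end{prop}

\begin{proof}
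A nonzero quadric contains at most two planes, so $P$ is not constant along $\Gamma$. Since $X^\vee$ is a hypersurface, $\Gamma$ contains a pair $(P_0,H_0)$ with $X\cap H_0$ singular, say at $x_0$. At $x_0$ the derivatives of $f$ vanish along $H_0$ and in the direction $P_0$. As $X$ is smooth, this forces $P_0\in H_0$. Then $f|_{H_0}$ has zero derivative in the direction $P_0$, so it defines three lines through $P_0$.

Choose coordinates with $H_0=V(w)$, $P_0=(0:0:1:0)$ and $f|_{H_0}=x^3+y^3$. The coefficient of $z^2w$ in $f$ is nonzero, because $X$ is smooth at $P_0$. After completing the square in $z$ and translating $x$ and $y$ by multiples of $w$, we have
\[
f=x^3+y^3+z^2w+2a\,xyw+w^2(bx+cy+c'w).
\]
The polar of $P=(p_1:p_2:1:t)$ has matrix
\[
\begin{pmatrix}3p_1&at&0&r_1\\ at&3p_2&0&r_2\\0&0&t&1\\ r_1&r_2&1&\mu\end{pmatrix},
\qquad
\begin{aligned}r_1&=ap_2+bt,\\ r_2&=ap_1+ct,\\ \mu&=bp_1+cp_2+3c't.\end{aligned}
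\]
Along a branch of $\Gamma$ at $(P_0,H_0)$, the coordinates $p_1,p_2,t$ are power series without constant term, not all zero. The matrix has rank at most $2$ and its lower right block is invertible. So the Schur complement vanishes:
\[
\begin{pmatrix}3p_1&at\\at&3p_2\end{pmatrix}
=\frac{t}{t\mu-1}\begin{pmatrix}r_1^2&r_1r_2\\r_1r_2&r_2^2\end{pmatrix}.
\]
If $t=0$, then $p_1=p_2=0$. Hence $t\ne0$, and $a=r_1r_2/(t\mu-1)$. The right side has no constant term, so $a=0$ and then $bct^2=r_1r_2=0$.

By symmetry assume $c=0$. Then $r_2=0$ and $p_2=0$. Now $f$ is $y^3$ plus a form in $x,z,w$, so $v=(0:1:0:0)$ is a vertex. The polars along $\Gamma$ do not involve $y$, so their linear factors vanish at $v$.
\end{proof}

\subsection{Counting the sections}

For $\alpha,\beta\in\F_q$ with $4\alpha^3+27\beta^2\ne0$, let $E_{\alpha,\beta}$ be the curve $y^2=x^3+\alpha x+\beta$, and put
\[
N_X(\alpha,\beta)=|\{h\in\F_q^4\mid S(h)=\alpha,\ T(h)=\beta\}|.
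\]
This is $|\mathrm{Aut}_{\F_q}E_{\alpha,\beta}|$ times the number of planes whose section is isomorphic to $E_{\alpha,\beta}$ over $\F_q$.

We use the following form of the Lang--Weil bound \cite[Theorem 7.1]{cm}. If $W$ is an absolutely irreducible affine surface over $\F_q$ of degree $D$, and $q>6D^2$, then
\begin{equation}\label{cm}
\bigl||W(\F_q)|-q^2\bigr|\le(D-1)(D-2)q^{3/2}+5D^{13/3}q.
\end{equation}

\begin{thm}\label{count}
Assume that $\alpha\ne0$ or that $X$ is not cyclic. Then $\Phi^{-1}(\alpha,\beta)$ is an absolutely irreducible surface, and for $q>3456$,
\[
|N_X(\alpha,\beta)-q^2|\le506\,q^{3/2}+4.8\cdot10^6\,q.
\]
\end{thm}

\begin{proof}
Let $B=V(S,T)\subset\P^\vee$ be the set of planes with additive section. By (b) and (c), only finitely many of these sections have type III or IV. At the other points of $B$, Lemma~\ref{diff}(i) shows that $dS$ and $dT$ are independent. So $B$ is a curve.

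The fiber $\Phi^{-1}(\alpha,\beta)$ is the open set $u\ne0$ in
\[
Y=V(S(h)-\alpha u^4,\ T(h)-\beta u^6)\subset\P^4.
\]
The hyperplane section $u=0$ of $Y$ is $B$. Hence $Y$ is a complete intersection surface, and so it is connected and Cohen--Macaulay.

We claim that $Y$ has finitely many singular points. On $u=0$, they lie among the sections of types III and IV. A singular point with $u\ne0$ gives a plane in the image of $\Sigma$, by Lemma~\ref{diff}(ii), and each plane comes from finitely many points of $Y$. If there were a curve of such singular points, Proposition~\ref{polar} would show that $X$ is cyclic and that $S$ vanishes along this curve. Then $\alpha=0$, contrary to our assumption.

By Serre's criterion $Y$ is normal. Being connected, it is irreducible over $\Fb$. The estimate is \eqref{cm} with $D\le24$.
\end{proof}

It remains to deal with $j=0$ on cyclic surfaces. By a \emph{Fermat form} we mean a surface over $\F_q$ that is isomorphic over $\Fb$ to $V(x^3+y^3+z^3+w^3)$, where $p\neq3$.

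\begin{lem}\label{vertex}
Suppose that $X$ is cyclic but has no vertex defined over $\F_q$. Then $X$ is a Fermat form and $\rho(X)\ge2$.
\end{lem}

\begin{proof}
There are two distinct vertices $v,v'$. Their polars are squares $\ell^2,\ell'^2$, with $\ell(v)\ne0$ and $\ell'(v')\ne0$. The forms $\ell,\ell'$ are independent, since no polar is zero. The identity $\partial_{v'}\partial_vf=\partial_v\partial_{v'}f$ gives $\ell(v')\ell=\ell'(v)\ell'$, so $\ell(v')=\ell'(v)=0$. Hence $f$ is a sum of multiples of $\ell^3$ and $\ell'^3$ and a binary cubic in two further coordinates. That cubic is separable because $X$ is smooth. So $X$ is a Fermat form. Its vertices are the four points whose polar has rank one.

The Frobenius map $\varphi$ permutes the four vertices without fixed points. It therefore interchanges two complementary pairs of them. The skew lines spanned by these pairs meet $X$ in sets $R,R'$ of three points each, and $\varphi$ interchanges $R$ and $R'$. The nine lines joining $R$ to $R'$ lie on $X$, and two of them meet only if they share a point of $R\cup R'$.

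If $\varphi^2$ fixes some $r\in R$, the line through $r$ and $\varphi r$ is defined over $\F_q$. Otherwise $\varphi^2$ is a $3$-cycle on $R$, and the three lines joining $r$ to $\varphi^3r$ are skew and permuted by $\varphi$. In either case $X$ contains a curve over $\F_q$ with negative self-intersection, so $\rho(X)\ge2$.
\end{proof}

\begin{thm}\label{every}
Let $p\ge5$ and $q>7\cdot10^6$. Every elliptic curve $E$ over $\F_q$ is isomorphic to a plane section of $X$, except possibly when $j(E)=0$ and $X$ is a Fermat form with no rational vertex. In particular, there is no exception if $\rho(X)=1$.
\end{thm}

\begin{proof}
For these $q$ the error term in Theorem~\ref{count} is less than $q^2$. So we may assume that $E=E_{0,\beta}$ and that $X$ is cyclic. By Lemma~\ref{vertex}, we may also assume that it has a vertex $v$ defined over $\F_q$.

Let $\Pi\subset\P^\vee$ be the plane $h(v)=0$. Since $S$ vanishes on $\Pi$, the zero set of $T|_\Pi$ lies in the curve $B$. At a general point of this zero set, $dS$ and $dT$ are independent and $dS$ is a multiple of $d(h(v))$. Therefore $T|_\Pi$ has a simple factor, and $\beta u^6-T|_\Pi$ is irreducible over $\Fb$ by Eisenstein's criterion. So the equations $h(v)=0$, $T(h)=\beta$ define an absolutely irreducible affine surface of degree $6$. It has a rational point by \eqref{cm}.
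\end{proof}

\begin{exm}\label{fermat}
The exception does occur. Let $X$ be the Fermat form $\mathrm{Tr}_{\F_{q^4}/\F_q}(\xi^3)=0$, whose vertices are permuted cyclically by Frobenius. The quartic $S$ is nonzero, since $B$ is a curve. So it is a multiple of the product of the four linear forms $h(v)$. A rational plane through one vertex would contain all four, which is impossible. Hence no plane section of $X$ over $\F_q$ has $j=0$. If $q=5^{2e}$, the optimal curve is supersingular and has $j=0$, so $X$ has no optimal section.
\end{exm}

\section{Characteristics two and three}

Now let $p\in\{2,3\}$. The Hasse invariant $A(F)$ of a ternary cubic is the coefficient of $(xyz)^{p-1}$ in $F^{p-1}$. It transfers to a form $A(h)$ of degree $p-1$, and
\[
c_4=A^{4/(p-1)},\qquad j=A^{12/(p-1)}/\Delta .
\]
Thus $A(h)=0$ exactly when $C_h$ is supersingular or additive.

Let $U=\P^\vee\setminus X^\vee$, and let $\mathcal J\to U$ be the Jacobian of the family of sections. For an elliptic curve $E$, let $Y_E$ be the scheme of pairs consisting of a plane $H\in U$ and an isomorphism $E\to\mathcal J_H$. A rational point of $Y_E$ gives a section of $X$ isomorphic to $E$.

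As $X$ and $E$ vary, the schemes $Y_E$ are fibers of a single morphism of finite type. The same is true of their parts lying above a plane or quadric in $\P^\vee$. By \cite{lw}, there is therefore an absolute constant with the following property. If $q$ exceeds it, and one of these schemes has an absolutely irreducible component of positive dimension defined over $\F_q$, then $Y_E(\F_q)\ne\emptyset$.

\begin{lem}\label{triangle}
Either $X$ has a section of type $\mathrm I_3$, and then $A\ne0$, or $p=2$, $A=0$ and $X$ is a Fermat form. In the second case, $\rho(X)\ge2$ if $q$ is an odd power of $2$.
\end{lem}

\begin{proof}
Suppose there is no triangle. By (b), the pencil through each line has five additive members, so $p=2$ by (c). The linear form $A$ then vanishes on all these pencils. The pencils of two skew lines span $\P^\vee$, so $A=0$. This means that $f=\sum m_{ij}x_i^2x_j$. Such a surface is a Fermat form, and its geometric automorphism group is the simple group $\mathrm{PSU}_4(2)$; see \cite{be} and \cite{dd}.

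Consider the action on the rank $6$ lattice $K_X^\perp$ in the geometric Picard group. Automorphisms have determinant $1$, by simplicity. The Fermat cubic has $7$ points over $\F_2$ and all its lines are defined over $\F_4$. So its Frobenius acts as an involution of trace $0$, which has determinant $-1$. Hence Frobenius has determinant $-1$ on every form over an odd degree extension of $\F_2$. An isometry of even rank and determinant $-1$ has a fixed vector, so $\rho(X)\ge2$.
\end{proof}

\subsection{Odd powers of $p$}

Here the optimal curves are ordinary and there are many of them. So it is enough to understand the general value of $j$.

\begin{prop}\label{generic}
There is an absolute constant $M$ such that, whenever $A\neq0$, the scheme $Y_E$ is an absolutely irreducible surface for all but at most $M$ values of $j(E)$.
\end{prop}

\begin{proof}
We work over $\Fb$. By Lemma~\ref{triangle}, $A$ does not vanish identically on $X^\vee$. The reducible sections fill only 27 lines of $X^\vee$, so a general point of $X^\vee$ has type $\mathrm I_1$. A regular arc through such a point shows that $\Delta$ vanishes to order one on $X^\vee$. Thus the polar divisor of the rational function $j$ on $\P^\vee$ is $X^\vee$, with multiplicity one.

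We claim that the two branches at the node are not rational over the function field of $X^\vee$. Let $X^\circ\subset X$ be the open set of points $x$ at which $X\cap T_xX$ has two distinct tangent directions. These directions form an \'etale double cover of $X^\circ$. If the claim were false, this cover would split into two sheets.

Let $L_1,L_2,L_3$ be a triangle on $X$. Its corners lie in $X^\circ$. The direction of $L_i$ is a section of the cover over the irreducible curve $L_i\cap X^\circ$, so it lies in one sheet. At $L_i\cap L_j$ the two directions are those of $L_i$ and $L_j$. So the three lines would lie in three different sheets. This proves the claim. It follows that $\mathcal J$ has nonsplit multiplicative reduction along $X^\vee$.

The curve $\mathcal E:y^2+xy=x^3-1/j$ has invariant $j$, and its reduction along $X^\vee$ is split multiplicative. The isomorphisms $\mathcal E\to\mathcal J$ form an \'etale double cover $Y$ of $U\setminus V(A)$. Comparing the two reductions, we see that $Y$ is irreducible and that the divisor $X^\vee$ is inert in its function field $K'$. So on the normalization $P'$ of $\P^\vee$ in $K'$, the function $j$ has a single polar divisor $D'$, of multiplicity one.

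Let $K_0\subset K'$ be a finite extension of $\Fb(j)$, and let $c$ be a place of $K_0$ above $j=\infty$. Choose $g\in K_0$ whose only pole is $c$. Then $g$ has a pole along some prime divisor of $P'$, and the valuation of that divisor induces $c$. Since $j$ has a pole there too, the divisor is $D'$. Thus $c$ is unique and has ramification index one, so $K_0=\Fb(j)$.

It follows that the generic fiber of $j:Y\to\A^1\setminus\{0\}$ is geometrically irreducible. Hence all but finitely many fibers are irreducible surfaces, and the fiber over $j(E)$ is $Y_E$.

Finally, the pairs $(f,j)$ with a bad fiber form a constructible set \cite[9.7.7]{ega}. This set has finite fibers over the space of smooth cubics with $A\ne0$, so those fibers have bounded size.
\end{proof}

\begin{prop}\label{odd}
If $q=p^e$ with $e$ odd and sufficiently large, then every $X$ with $A\ne0$ has an optimal section.
\end{prop}

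\begin{proof}
Put $t=N_q(1)-q-1$. For $e\ge3$ this is $m$ or $m-1$ and is prime to $p$. By \cite{w}, the number of $j$-invariants of optimal curves is at least the class number of the order of discriminant $t^2-4q$.

For fixed $D>0$, the equation $t^2+D=4p^e$ has finitely many solutions, by Siegel's theorem on integral points applied to the curves $y^2+D=4p^ix^3$, $i=0,1,2$. So $t^2-4q\to-\infty$, and the class number tends to infinity by Heilbronn's theorem. Once it exceeds $M$, Proposition~\ref{generic} applies to some optimal curve $E$.
\end{proof}

\subsection{Even powers of $p$}

Let $q$ be a square. The optimal curve $E$ has $j=0$ and Frobenius $-\sqrt q$, so all its automorphisms are defined over $\F_q$. The group $G=\mathrm{Aut}(E)$ is $\ZZ/3\rtimes\ZZ/4$ if $p=3$. If $p=2$ it is $\mathrm{SL}_2(\F_3)$, acting naturally on $E[3]$.

Let $Z\not\subset X^\vee$ be a plane or an absolutely irreducible quadric, defined over $\F_q$, on which $A$ vanishes. Over the smooth locus of $Z\cap U$, the scheme $Y_E$ is a $G$-torsor. Its geometric monodromy group $G_Z$ is normal in the arithmetic one. If $G_Z$ is its own normalizer in $G$, the two groups agree and the components of the torsor are absolutely irreducible. For large $q$ this gives an optimal section.

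We find elements of $G_Z$ from arcs in $Z$. Along an arc, $\mathcal J$ becomes isomorphic to $E$ over a Galois extension of $\Fb((t))$ whose group $I$ is conjugate to a subgroup of $G_Z$. If the discriminant has order $\nu$ along the arc, then
\begin{equation}\label{inertia}
12\mid\nu\,|I|.
\end{equation}

\begin{prop}\label{even2}
If $q$ is a sufficiently large power of $4$, then every $X$ has an optimal section.
\end{prop}

\begin{proof}
Since $A$ is linear, it is a multiple of $h(P)$ for a rational point $P$. This is the canonical point of \cite{dd} if $A\ne0$; otherwise we choose $P$ arbitrarily. Let $Z$ be the plane $h(P)=0$. If $Z=X^\vee$, then $\partial_Pf$ vanishes on $X$ and hence is zero. So $Z\not\subset X^\vee$.

A section in $Z$ has the form $\sum m_{ij}x_i^2x_j$, and it is singular exactly when $\det(m_{ij})=0$. This determinant is irreducible and has weight $3$. It follows that $\Delta|_Z$ is a constant multiple of $D^4$, for a nonzero cubic form $D$ on $Z$.

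Suppose that $V(D)$ is a line. It then consists of the planes containing some line $N$ through $P$. Each of the 27 lines lies in a plane through $P$, whose section is singular. So each of them meets $N$. But by (b), $N$ meets at most nine of them if $N\not\subset X$, and ten others if $N\subset X$. This contradiction shows that $D$ has a simple factor.

Let $h_0$ be a general zero of that factor. Then $C_{h_0}$ has type II or III, and it is not singular at $P$. A general line through $h_0$ in $Z$ is therefore a regular arc with $\nu=4$. By \eqref{inertia}, $3$ divides $|I|$.

The special fiber of the N\'eron model has additive identity component and at most two components, so it has no $3$-torsion. Hence $I$ fixes no nonzero vector of $E[3]$, and $I\not\cong\ZZ/3$. So $G_Z$ is a Borel subgroup $\ZZ/6$ of $\mathrm{SL}_2(\F_3)$ or the whole group. Both are their own normalizers.
\end{proof}

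For $p=3$ we first check that the components of the quadric $V(A)$ are not conjugate planes.

\begin{lem}\label{quadric}
If $p=3$, every irreducible component of $V(A)$ is defined over $\F_q$.
\end{lem}

\begin{proof}
By Euler's formula $df$ is a section of $\Omega^1_{\P^3}(3)$, a bundle with $c_3=5$. So the partial derivatives of $f$ have a common zero $P$; compare \cite{dd}. The set of these critical points is finite, because it is disjoint from $X$.

Take $P=(0:0:0:1)$ and $f=w^3+wQ(x,y,z)+C(x,y,z)$. For a ternary cubic $F=\sum a_{ijk}x^iy^jz^k$,
\[
A(F)=a_{111}^2-a_{210}a_{012}-a_{201}a_{021}-a_{120}a_{102}.
\]
This does not involve the coefficients of $x^3,y^3,z^3$. So the value of $A$ on the plane $w=\ell=\alpha x+\beta y+\gamma z$ is $A(C+\ell Q)$. Write $c_{ijk}$ for the coefficients of $C$. Up to a change of coordinates there are three cases.

If $Q=xy+z^2$, the quadratic part of $A(C+\ell Q)$ is $\gamma^2+\alpha\beta$. So $A$ is irreducible.

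If $Q=xy$, then $A(C+\ell Q)$ equals $(\gamma+c_{111})^2-c_{012}\alpha-c_{102}\beta$ plus a constant. The coefficients $c_{012},c_{102}$ are not both zero, or else every point of the line $x=y=0$ would be critical. Again $A$ is irreducible.

If $Q$ is a multiple of $x^2$, then $A(C+\ell Q)$ has degree at most one in $\ell$, so $h(P)$ divides $A$. Suppose there were a second critical point. Since $Q=\partial f/\partial w$ vanishes there, we could take it to be $(0:0:1:0)$ without changing the form of $Q$. Then $c_{012}=c_{102}=0$, and the whole line $x=y=0$ would be critical. So $P$ is unique and therefore rational. Both factors of $A$ are then defined over $\F_q$.
\end{proof}

\begin{prop}\label{even3}
If $q$ is a sufficiently large power of $9$, then every $X$ has an optimal section.
\end{prop}

\begin{proof}
By (c), there are $54$ pairs consisting of a line on $X$ and an additive section containing it. A section of type IV accounts for three of them. In characteristic $3$ a smooth cubic surface has at most ten sections of type IV, that is, at most ten Eckardt points \cite{dd}. So there is a section $C_{h_0}$ of type III. Let $L$ be its line and $x_0\in L$ its singular point.

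On the pencil of planes through $L$, the quadric $A$ is nonzero and vanishes at the two additive members. Its zeros there are therefore simple. So the direction $h_L$ of the pencil at $h_0$ satisfies $dA(h_L)\ne0$ and $h_L(x_0)=0$. It follows that $V(A)$ is smooth at $h_0$, and that it has a tangent vector $h_1$ with $h_1(x_0)\ne0$.

Let $Z$ be the component of $V(A)$ through $h_0$. It is defined over $\F_q$ by Lemma~\ref{quadric}, and it differs from $X^\vee$ by Lemma~\ref{triangle}. Choose an arc in $Z$ with tangent vector $h_1$ that is not contained in $X^\vee$. This is a regular arc of type III. For $p\ne2$ the minimal discriminant of type III has order $3$, so $4$ divides $|I|$ by \eqref{inertia}. Thus $G_Z$ is $\ZZ/4$ or all of $\ZZ/3\rtimes\ZZ/4$. Both are their own normalizers.
\end{proof}

\section{Codes from Del Pezzo surfaces}

We can now drop the assumption that $X$ is a cubic. A Del Pezzo surface of degree $\delta\ge3$ is taken with its anticanonical embedding in $\P^\delta$.

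\begin{thm}\label{main}
There is an absolute constant $q_0$ with the following property. Let $q>q_0$, and let $X$ be a smooth Del Pezzo surface of degree $\delta\ge3$ over $\F_q$ that is not a Fermat form with $\rho(X)\ge2$. Then $X$ has an optimal hyperplane section. If $p\ge5$, every elliptic curve over $\F_q$ is a hyperplane section of $X$. For $\delta=3$ and $p\ge5$, the condition $q>7\cdot10^6$ suffices.
\end{thm}

\begin{proof}
Suppose $\delta=3$. For $p\ge5$ the statement is Theorem~\ref{every} together with Lemma~\ref{vertex}. For $p=2,3$ it follows from Lemma~\ref{triangle} and Propositions~\ref{odd}, \ref{even2} and \ref{even3}.

Now let $\delta\ge4$. Blowing up $\delta-3$ general points gives a smooth cubic surface, and we claim that it is not a Fermat form. After all but the last blow-up we have a quartic Del Pezzo surface, whose automorphism group is finite. The Fermat cubic can be contracted to it only along its 27 lines. So only finitely many choices of the last point give the Fermat cubic, which proves the claim.

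The good $(\delta-3)$-tuples thus form a dense constructible subset of $X^{\delta-3}$, and these subsets vary in a family of finite type over $\ZZ$. By \cite{lw}, a good tuple of rational points exists once $q$ exceeds an absolute constant. We apply the case $\delta=3$ to the blow-up. A smooth plane section of the cubic meets each exceptional line once, so it maps isomorphically onto an anticanonical curve of $X$.
\end{proof}

\begin{cor}\label{params}
Let $q$ be sufficiently large, and let $X$ be a Del Pezzo surface of degree $\delta\ge3$ over $\F_q$ whose Picard group is generated by $K_X$. Then $C(X,1,\F_q)$ has parameters
\[
[\,n,\ \delta+1,\ n-N_q(1)\,],\qquad n=|X(\F_q)|.
\]
In particular, Conjecture~\ref{conj} holds for all but finitely many $q$, and for those $q$ every $C_{12}$ cubic gives a $[(q+1)^2,\,4,\,(q+1)^2-N_q(1)]$ code.
\end{cor}

\begin{proof}
We recall the argument for \eqref{bound} from \cite{ls} and \cite{bch}. Every hyperplane section over $\F_q$ is reduced and irreducible over $\F_q$, of arithmetic genus one. If it is smooth, it has at most $N_q(1)$ points. If it is singular and absolutely irreducible, it has at most $q+2$. Otherwise its rational points lie on two distinct conjugate components, so there are at most $\delta^2$ of them.

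Since $n=q^2+O(q)$, the evaluation map is injective and \eqref{bound} holds. Equality follows from Theorem~\ref{main}.
\end{proof}

For small $q$, the experiments in \cite{ls} found that weight enumerators differ a great deal from one cubic to another. For large $q$ they are asymptotically the same, even at the rarest weights coming from smooth sections. Let $H(\cdot)$ denote the Hurwitz class number.

\begin{cor}\label{weights}
Let $p\ge5$, and let $X$ be a smooth cubic surface over $\F_q$ that is not cyclic and has $\rho(X)=1$. If $2\le|t|\le2\sqrt q$ and $p\nmid t$, the number of words of $C(X,1,\F_q)$ with exactly $q+1-t$ zero entries is
\[
\tfrac12\,q^2(q-1)\,H(4q-t^2)\,\bigl(1+O(q^{-1/2})\bigr),
\]
with an absolute implied constant.
\end{cor}

\begin{proof}
We may assume that $q$ is large. A singular section has $q$, $q+1$ or $q+2$ points, or else consists of three conjugate lines and has at most one. So the number in question is $\sum N_X(\alpha,\beta)$, summed over the pairs for which $E_{\alpha,\beta}$ has $q+1-t$ points. By Deuring's theorem there are $\frac12(q-1)H(4q-t^2)$ such pairs; see \cite{sc}. Now apply Theorem~\ref{count} to each of them.
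\end{proof}

\section{Concluding remarks}

For large $q$, then, no choice of surface within a given class improves on \eqref{bound}, and the length alone decides which of these codes is best. Several questions remain.
\begin{enumerate}
\item Does Conjecture~\ref{conj} hold for the finitely many $q\ge11$ not covered here? A direct search up to our bound is out of reach. A better error term in Theorem~\ref{count} would shorten it considerably.
\item For a cubic with $\rho(X)=1$, is the largest number of zeroes of a nonzero word of $C(X,s,\F_q)$ equal to $sN_q(1)$ when $q$ is large? For $s=2$ this is expected in \cite{ls}. One needs optimal sections with no rational points in common. When $q$ is a power of $4$ and $A\ne0$, all optimal planes contain the point $P$ of Proposition~\ref{even2}, so there are no such sections if $P\in X$.
\item In characteristics $2$ and $3$, which surfaces have exceptional values of $j\ne0$ in Proposition~\ref{generic}?
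\end{enumerate}

\begin{thebibliography}{99}
\bibitem{art} M. Artin, F. Rodriguez-Villegas and J. Tate, \emph{On the Jacobians of plane cubics}, Adv. Math. 198 (2005), 366--382.
\bibitem{be} A. Beauville, \emph{Sur les hypersurfaces dont les sections hyperplanes sont \`a module constant}, in The Grothendieck Festschrift I, Birkh\"auser, 1990, 121--133.
\bibitem{bch} R. Blache, A. Couvreur, E. Hallouin, D. Madore, J. Nardi, M. Rambaud and H. Randriam, \emph{Anticanonical codes from del Pezzo surfaces with Picard rank one}, Trans. Amer. Math. Soc. 373 (2020), 5371--5393.
\bibitem{cm} A. Cafure and G. Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. 12 (2006), 155--185.
\bibitem{do} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.
\bibitem{dd} I. Dolgachev and A. Duncan, \emph{Automorphisms of cubic surfaces in positive characteristic}, Izv. Math. 83 (2019), no.~3.
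\bibitem{ega} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).
\bibitem{hp} W. C. Huffman and V. Pless, \emph{Fundamentals of Error-Correcting Codes}, Cambridge University Press, 2003.
\bibitem{ka} N. Kaplan, \emph{Weight enumerators of Reed--Muller codes from cubic curves and their duals}, Contemp. Math. 722 (2019).
\bibitem{lw} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.
\bibitem{ls} J. Little and H. Schenck, \emph{Codes from surfaces with small Picard number}, SIAM J. Appl. Algebra Geom. 2 (2018), 242--258.
\bibitem{sc} R. Schoof, \emph{Nonsingular plane cubic curves over finite fields}, J. Combin. Theory Ser. A 46 (1987), 183--211.
\bibitem{se} J.-P. Serre, \emph{Rational Points on Curves over Finite Fields}, Soci\'et\'e Math\'ematique de France, 2020.
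\bibitem{sd} H. P. F. Swinnerton-Dyer, \emph{The zeta function of a cubic surface over a finite field}, Proc. Cambridge Philos. Soc. 63 (1967), 55--71.
\bibitem{vz} J. F. Voloch and M. Zarzar, \emph{Algebraic geometric codes on surfaces}, S\'emin. Congr. 21, Soci\'et\'e Math\'ematique de France, 2010, 211--216.
\bibitem{w} W. C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 521--560.
\bibitem{z} M. Zarzar, \emph{Error-correcting codes on low rank surfaces}, Finite Fields Appl. 13 (2007), 727--737.
\end{thebibliography}

\end{document}
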